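\documentclass[11pt,journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\allowdisplaybreaks
\begin{document}

\title{Approximating the Capacity Region of $K$-User Broadcast Channels Using Polar Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a single-letter approximation of the private-message capacity region of the general $K$-user discrete memoryless broadcast channel (DM-BC). The approximating region is an explicit polytope. It is achieved by $K$ ordinary polar codes followed by a symbol-by-symbol mapper, without superposition, binning, or chaining. If each receiver has at most $q$ output symbols, then the capacity region exceeds this polytope by a factor of at most $\min\{\sqrt K,q\}$, up to logarithms of $K$, of $q$, and of the ratio between the largest and smallest single-user capacities. The input alphabet is arbitrary, and no ordering of the receivers is assumed. In particular, for any fixed output alphabet the capacity region is determined within a polylogarithmic factor. The general guarantee available so far was the factor $K$ of time-sharing.

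The factor $\sqrt K$ follows from a bound that holds user by user. If some code achieves the rates $R_j$, and $C_j$ are the single-user capacities, then polar codes achieve the rates $R_j^2/C_j$, up to logarithms. The square root is optimal: on a channel with $4K+1$ output symbols, Marton's region misses the sum capacity by a factor of order $\sqrt K/\log K$, and so does its $k$-letter extension for any prescribed $k$.
\end{abstract}

\section{Introduction}

Ar{\i}kan's polar codes \cite{Ari09} reach the capacity of binary-input symmetric channels with $O(n\log n)$ operations at block length $n$, and their error probability is $O(2^{-n^\beta})$ for every $\beta<1/2$ \cite{ArT09}. Goela, Abbe, and Gastpar brought them to the broadcast channel \cite{GAG15}. Mondelli, Hassani, Sason, and Urbanke \cite{MHSU15} then used chaining to achieve Marton's region \cite{M79} for two users, and they pointed out that their techniques also give inner bounds for $K$ users. This leaves the question of how far such schemes are from the \emph{capacity} region.

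For two users, Huang, Liu, and Liu recently showed that Marton's region can be strictly smaller than the capacity region \cite{HLL26}. Salek and Smith gave an exact description of the latter, with auxiliary alphabets that cannot be bounded \cite{SS26}. Still, with two users little can be lost, because time-sharing is within a factor of two of the optimum.

With $K$ users, time-sharing can lose a factor of $K$, and even the order of magnitude of the capacity region is unknown in general. Exact or approximate solutions exist for special models, such as degraded, deterministic, and Gaussian ones \cite{EK11,KRV10}. Marton's region has been extended to $K$ users \cite{RV20,TXW20}, but the extensions come with no approximation guarantee. The standard general converse is Sato's bound \cite{Sato78}, and by results of Yao and Jafar it can exceed the sum capacity by a factor approaching $K$ \cite{YJ25,YJ26}. To our knowledge, no single-letter region was known to be within a factor $o(K)$ of the capacity region of a general DM-BC, even when all outputs are binary.

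In this paper we prove such a guarantee for a very simple scheme. Each user encodes its message with its own polar code, and the $K$ coded bits at each time are mapped to one channel input. This is a special case of the scheme with independent auxiliary variables of Cover \cite{Co75} and van der Meulen \cite{vdM75}. We show that it is within a factor $\min\{\sqrt K,q\}$ of the whole capacity region, up to logarithms, where $q$ bounds the sizes of the output alphabets. We also show that superposition and binning do not improve the factor $\sqrt K$ by more than logarithms. Thus, when $q$ and the ratios of the single-user capacities are polynomial in $K$, the worst-case gap between Marton's region and the capacity region is $K^{1/2+o(1)}$.

The main step turns an arbitrary code into a memoryless mapper. We reveal the messages and outputs of a sparse random set of users. After a suitable reweighting of the messages, what is revealed has maximal correlation bounded away from one with the message tuple. The Gibbs sampler that alternates between the two therefore mixes in logarithmically many steps. Our mapper runs this sampler, and the bit of each user decides whether the sampler appears to that user to have made $t$ steps or $t+1$ steps.

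Several ingredients are borrowed. Reweighting a code to remove correlations is in the spirit of wringing \cite{Ahl82}. We do it through a second-order optimality condition, as in the perturbation method of Gohari and Anantharam \cite{GA12}. The link between this condition and maximal correlation appears in \cite{AGKN13}, and the link between maximal correlation and Gibbs sampling appears in \cite{LWK94}. The bound in terms of $q$ uses an auxiliary receiver \cite{GN22} that is almost less noisy \cite{KM77} than every true receiver. We build it from the covering theorem of Alon, Ben-David, Cesa-Bianchi, and Haussler \cite{ABCH97}.

The results concern many users and say nothing new for $K=2$. We treat private messages only, and we do not optimize the constants or the powers of the logarithms.

Section~\ref{sec:regions} defines the rate regions and states the main result. Section~\ref{sec:prim} collects three primitives, including the Gibbs mapper. Sections~\ref{sec:sqrt} and~\ref{sec:small} prove the factors $\sqrt K$ and $q$. Section~\ref{sec:lower} gives the lower bound for Marton's region, and Section~\ref{sec:concl} lists what remains open.

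\section{Rate Regions}\label{sec:regions}

\subsection{Capacity Region}

Consider a DM-BC with $K\ge2$ users and a finite input alphabet $\cX$. User $j\in[K]=\{1,\dots,K\}$ observes $Y_j$ through a channel $W_j$ with at most $q$ output symbols and capacity $C_j>0$. The capacity region $\cC$ is the closure of the set of rate tuples $R=(R_1,\dots,R_K)$ at which independent private messages can be sent with vanishing average error probability. It depends only on the marginal channels $W_j$, so we take the outputs to be conditionally independent given the input.

\emph{Notation:} Information is measured in nats, and all random variables are finite. We write $Y_j^{1:n}$ for the output sequence of user $j$, and $Y_j^i$ for its $i$-th entry. The letter $c$ denotes positive absolute constants, whose values may change from one occurrence to the next. Finally,
\begin{equation*}
\rho=\frac{\max_j C_j}{\min_j C_j},\qquad L=\ln(Kq\rho).
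\end{equation*}

\subsection{Marton's Region}

Let $\cM$ be the convex hull of the $K$-user Marton region with rate splitting, superposition, and binning, in the form given by Romero and Varanasi \cite[Section~V]{RV20}. We need only one property of this region.

\begin{proposition}[Sum Rate of Marton's Region]\label{prop:marton}
Every $R\in\cM$ satisfies
\begin{equation}\label{eq:chain}
\sum_{j=1}^K R_j\le\sup\sum_{j=1}^K I(V_j;Y_j\mid V_{<j}),
\end{equation}
where $V_{<j}=(V_1,\dots,V_{j-1})$, and the supremum is over all Markov chains $(V_1,\dots,V_K)-X-(Y_1,\dots,Y_K)$.
\end{proposition}

\begin{IEEEproof}
The scheme has an auxiliary variable $U_S$ for each set $S$ in a family $F$ of nonempty subsets of $[K]$. Its codebook has rate $\tilde R_S$, carries message parts of total rate $\hat R_S$, and is decoded by the users in $S$. Let $g_S$ be the entropy of $U_S$ given the variables on which it is superposed, all of which are indexed by supersets of $S$. Put $D_j=\{S\in F:j\in S\}$ and $E_j=\{S\in F:\min S=j\}$. The covering constraint for $F$ and the decoding constraint of user $j$ for $E_j$ imply
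\begin{align*}
\sum_{S\in F}(\tilde R_S-\hat R_S)&\ge\sum_{S\in F}g_S-H(U_F),\\
\sum_{S\in E_j}\tilde R_S&\le\sum_{S\in E_j}g_S-H(U_{E_j}\mid U_{D_j\setminus E_j},Y_j).
\end{align*}
Set $V_j=U_{E_j}$. The sets $E_j$ partition $F$, and $U_{D_j\setminus E_j}$ is part of $V_{<j}$. Hence
\[
\sum_jR_j=\sum_S\hat R_S\le H(U_F)-\sum_jH(V_j\mid V_{<j},Y_j)=\sum_jI(V_j;Y_j\mid V_{<j}).
\]
The bound \eqref{eq:chain} is preserved by convex combinations.
\end{IEEEproof}

The \emph{$k$-letter Marton region} is $1/k$ times the region $\cM$ of $k$ parallel uses of the channel.

\subsection{Independent-Bit Region}

\begin{definition}[Independent-Bit Region]
The region $\cP$ consists of the nonnegative tuples $R$ such that
\begin{equation}\label{eq:P}
R_j\le I(B_j;Y_j\mid Q),\qquad j\in[K],
\end{equation}
for some $Q$ and $\phi$, where $B_1,\dots,B_K$ are independent uniform bits, $Q$ is independent of them, and $X=\phi(Q,B_1,\dots,B_K)$.
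\end{definition}

There are finitely many maps $\{0,1\}^K\to\cX$, and $Q$ time-shares between them. Hence $\cP$ is a polytope, and it is closed under decreasing coordinates. Randomized mappers give the same region, because their randomness can be included in $Q$ without decreasing \eqref{eq:P}. Clearly, $\cP\subseteq\cM\subseteq\cC$.

\subsection{Comparison of the Regions}

\begin{theorem}[Approximate Capacity Region]\label{th:main}
Every $K$-user DM-BC with at most $q$ output symbols per user satisfies
\begin{equation}\label{eq:main}
\cP\ \subseteq\ \cC\ \subseteq\ c\,\min\bigl\{\sqrt K\,L^{5/2},\ q\,L^6\bigr\}\,\cP .
\end{equation}
The region $\cP$ is achieved by polar codes with encoding complexity $O(Kn\log n)$, decoding complexity $O(n\log n)$ per user, and error probability $O(2^{-n^\beta})$ for every $\beta\in(0,1/2)$.
\end{theorem}

The statement on polar codes is proved in Section~\ref{sub:polar}. The two factors in \eqref{eq:main} are given by Theorems~\ref{th:sqrt} and~\ref{th:small}. Theorem~\ref{th:lower} shows that $\sqrt K$ cannot be replaced by a smaller power of $K$, even if $\cP$ is replaced by the $k$-letter Marton region.

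\section{Primitives}\label{sec:prim}

\subsection{Polar Codes for the Independent-Bit Region}\label{sub:polar}

{\bf Problem Statement.} Fix $Q$ and $\phi$. We wish to send to each user $j$ at any rate below $I(B_j;Y_j\mid Q)$.

{\bf Design of the Scheme.} Draw an i.i.d.\ sequence $Q^{1:n}$ and independent uniform binary dithers $D_j^{1:n}$. These sequences are known to all terminals.

{\bf Encoding.} The message of user $j$ is encoded into a polar codeword $u_j^{1:n}$. The encoder sets $B_j^i=u_j^i\oplus D_j^i$ and sends $X^i=\phi(Q^i,B_1^i,\dots,B_K^i)$. Here $\phi$ is a table that depends on the channel but not on $n$.

{\bf Decoding.} User $j$ applies successive cancellation to $(Y_j^{1:n},Q^{1:n},D_j^{1:n})$ and ignores the other dithers.

{\bf Performance.} Whatever the other messages are, the bits $B_l^i$ with $l\ne j$ are i.i.d.\ uniform and independent of $(Q^{1:n},D_j^{1:n})$. Hence the channel $u_j\mapsto(Y_j,Q,D_j)$ is memoryless. It is symmetric under flipping $D_j$, and its capacity is $I(B_j;Y_j\mid Q)$. By \cite{Ari09,ArT09}, a polar code for this channel has the complexity and error probability claimed in Theorem~\ref{th:main}. After a union bound over the users, we fix values of $Q^{1:n}$ and of the dithers for which the error probability is at most its average.

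\subsection{Mutual Information and Hellinger Distance}

The Hellinger distance is $h(P,P')=\|\sqrt P-\sqrt{P'}\|_2$. Its square is jointly convex and at most $2$, and it is bounded above by both the relative entropy and the $\chi^2$-divergence. The following estimates are of a standard kind. We need them with error terms proportional to the capacity.

\begin{lemma}[Hellinger Estimates]\label{lem:hel}
Let $U-X-Y$ be a Markov chain, where the channel $W$ from $X$ to $Y$ has at most $q$ outputs and capacity at most $C$.
\begin{enumerate}
\item[(a)] We have $I(U;Y)\ge\E\,h^2(P_{Y|U},P_Y)$. If $U$ is a uniform bit, then $I(U;Y)\ge\frac14h^2(P_{Y|U=0},P_{Y|U=1})$. In particular, $h^2(W(\cdot|x),W(\cdot|x'))\le4C$ for all $x,x'$.
\item[(b)] For $0<\epsilon\le1/2$, we have $I(U;Y)\le c\ln(q/\epsilon)\,\E\,h^2(P_{Y|U},P_Y)+\epsilon C$.
\item[(c)] We have $\sum_y\Var(W(y|X))/P_Y(y)\le16qC$, where the sum is over the support of $Y$.
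\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) The first claim holds because relative entropy is at least $h^2$. The second follows by the triangle inequality. For the third, let $U$ choose between $x$ and $x'$.

(b) With $\psi(t)=t\ln t-t+1$, we have
\begin{equation}\label{eq:psi}
I(U;Y)=\sum_yP_Y(y)\,\E\,\psi\bigl(P_{Y|U}(y)/P_Y(y)\bigr).
\end{equation}
Let $\Lambda=(16q/\epsilon)^2$. For $0\le t\le\Lambda$, we have $\psi(t)\le(2+\ln\Lambda)(\sqrt t-1)^2$. To check this, put $s=\sqrt t$, and use $\ln s\le(s-1/s)/2$ for $s\ge1$ and $\ln s\le(s-1)-(s-1)^2/2$ for $s\le1$.

Let $w_y=\max_xW(y|x)$. The outputs with $P_Y(y)\ge w_y/\Lambda$ therefore contribute at most $(2+\ln\Lambda)\,\E\,h^2(P_{Y|U},P_Y)$ to \eqref{eq:psi}. Any other output contributes at most
\[
P_Y(y)\ln\frac{w_y}{P_Y(y)}\le w_y\frac{\ln\Lambda}{\Lambda}\le\frac{w_y}{\sqrt\Lambda}.
\]
For such an output, some input has $W(y|x)\le w_y/4$, so (a) gives $w_y\le16C$. These outputs contribute at most $16qC/\sqrt\Lambda=\epsilon C$ in total.

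(c) Let $r=\sqrt{W(y|X)}$ and $r_0=\min_x\sqrt{W(y|x)}$. By (a), $0\le r-r_0\le2\sqrt C$. Hence $\Var(r^2)\le\E[(r-r_0)^2(r+r_0)^2]\le16C\,P_Y(y)$.
\end{IEEEproof}

Apply (b) to $W_j$, with $U=X$ capacity-achieving and $\epsilon=1/2$. By convexity, there are two inputs whose output distributions have squared distance at least $C_j/(c\ln q)$. Let $B_j$ choose between them. If $e_j$ is the $j$-th unit vector, then (a) and time-sharing give
\begin{equation}\label{eq:single}
C_je_j\in c(\ln q)\,\cP,\qquad (C_1,\dots,C_K)/K\in c(\ln q)\,\cP .
\end{equation}
Since $\cP$ is convex, $a\cP+b\cP=(a+b)\cP$ for $a,b\ge0$. We will use this and \eqref{eq:single} to absorb additive errors of size $C_j/K$.

\subsection{Signaling with a Gibbs Sampler}

The next primitive converts dependent auxiliary variables into independent bits. Binning would pay for their total correlation. Here we only need a bound on one maximal correlation.

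\begin{proposition}[Gibbs Mapper]\label{prop:gibbs}
Let $\Omega$ be a random variable, and let $X=f(\Omega)$ be the channel input. Let $Z=(Z_1,\dots,Z_K)$, where $Z_1,\dots,Z_K,Y_1,\dots,Y_K$ are conditionally independent given $\Omega$. Suppose that
\begin{equation}\label{eq:gap}
\Var\bigl(\E[g(\Omega)\mid Z]\bigr)\le\tfrac12\Var\bigl(g(\Omega)\bigr)\quad\text{for every real function }g.
\end{equation}
Then, for every $0<\epsilon\le1/2$, there is a point $P\in\cP$ such that
\begin{equation*}
I(Z_j;Y_j)\le c\ln^3(q/\epsilon)\,P_j+\epsilon C_j,\qquad j\in[K].
\end{equation*}
\end{proposition}

\begin{IEEEproof}
{\bf Design of the Scheme.} A \emph{Gibbs step} from a state $\omega$ draws a fresh $z$ from $P_{Z|\Omega}(\cdot|\omega)$, and then a new state from $P_{\Omega|Z}(\cdot|z)$. Its transition operator is $\Gamma=A^*A$, where $Ag=\E[g(\Omega)\mid Z]$. By \eqref{eq:gap}, $\Gamma$ has norm at most $1/2$ on the mean-zero functions in $L^2(P_\Omega)$.

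Fix a user $j$, and let $g_y(\omega)=W_j(y|f(\omega))$. Define
\[
\pi_t(y\mid Z_j)=\E[(\Gamma^tg_y)(\Omega)\mid Z_j].
\]
This is the law of the output of user $j$, given $Z_j$, if we make $t$ Gibbs steps from $\Omega$ and then transmit. In particular, $\pi_0=P_{Y_j|Z_j}$. For such conditional laws, let $d^2(\pi,\pi')=\E\,h^2(\pi(\cdot|Z_j),\pi'(\cdot|Z_j))$. Then $d$ satisfies the triangle inequality. Bounding $h^2$ by the $\chi^2$-divergence and using Lemma~\ref{lem:hel}(c), we get, for every $m\ge1$,
\begin{equation}\label{eq:mix}
d^2(\pi_m,P_{Y_j})\le\sum_y\frac{\Var\bigl((\Gamma^mg_y)(\Omega)\bigr)}{P_{Y_j}(y)}\le16qC_j\,4^{-m}.
\end{equation}

{\bf Encoding.} Independently of the bits, draw $(\Omega,Z)$, a second sample $Z'$ from $P_{Z|\Omega}$ that is conditionally independent of $Z$, and an independent uniform $t\in\{0,\dots,m-1\}$. Set $Q=(Z,t)$ and
\[
\tilde Z_j=\begin{cases}Z_j,&\text{if }B_j=1,\\ Z'_j,&\text{if }B_j=0.\end{cases}
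\]
Draw $\tilde\Omega$ from $P_{\Omega|Z}(\cdot|\tilde Z)$, make $t$ Gibbs steps from $\tilde\Omega$, and transmit the image under $f$ of the final state. Call the outputs $\tilde Y_j$, and let $P_j=I(B_j;\tilde Y_j\mid Q)$. Then $P\in\cP$.

{\bf Performance.} For any fixed values of the bits, $(\Omega,\tilde Z)$ has the law of $(\Omega,Z)$, because the $Z_l$ are conditionally independent. There are two cases.
\begin{itemize}
\item If $B_j=1$, then $\tilde Z_j=Z_j$, so $(Z_j,\tilde\Omega)$ has the law of $(Z_j,\Omega)$. Given $(Z_j,t)$, the output has law $\pi_t$.
\item If $B_j=0$, then $\tilde Z$ is conditionally independent of $Z_j$ given $\Omega$. Thus the move from $\Omega$ to $\tilde\Omega$ is an ordinary Gibbs step. Given $(Z_j,t)$, the output has law $\pi_{t+1}$.
\end{itemize}
Since $B_j$ is independent of $Q$, Lemma~\ref{lem:hel}(a), the triangle inequality, and the Cauchy--Schwarz inequality yield
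\[
P_j\ge I(B_j;\tilde Y_j\mid Z_j,t)\ge\frac1{4m}\sum_{t=0}^{m-1}d^2(\pi_t,\pi_{t+1})\ge\frac{d^2(\pi_0,\pi_m)}{4m^2}.
\]
Together with \eqref{eq:mix} and Lemma~\ref{lem:hel}(b), this gives
\[
I(Z_j;Y_j)\le c\ln(q/\epsilon)\bigl(8m^2P_j+32qC_j4^{-m}\bigr)+\epsilon C_j/2 .
\]
Some $m\le c\ln(q/\epsilon)$, the same for all users, makes the term containing $4^{-m}$ at most $\epsilon C_j/2$.
\end{IEEEproof}

\section{Polar Codes for Arbitrary Output Alphabets}\label{sec:sqrt}

\begin{theorem}[Square-Root Law]\label{th:sqrt}
Consider a $K$-user DM-BC with at most $q$ output symbols per user.
\begin{enumerate}
\item[(i)] If $R\in\cC$, then $(R_1^2/C_1,\dots,R_K^2/C_K)\in cL^4\,\cP$.
\item[(ii)] We have $\cC\subseteq c\sqrt K\,L^{5/2}\,\cP$.
\item[(iii)] Let $C=\max_jC_j$, and write the sum capacity as $\alpha KC$. Then $\cP$ contains a point with sum rate at least $\alpha^2KC/(c\ln^3(q/\alpha))$.
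\end{enumerate}
\end{theorem}

The loss in (iii) depends on neither $K$ nor $\rho$. For fixed $q$, whenever some code achieves a constant fraction of $KC$, so does the scheme of Section~\ref{sub:polar}.

The proof rests on the following proposition, which extracts the hypothesis \eqref{eq:gap} from an arbitrary code.

\begin{proposition}[From Codes to Mappers]\label{prop:code}
Let $R\in\cC$, $S=\sum_jR_j$, and $0<\epsilon\le1/2$. Let $\eta_1,\dots,\eta_K\in[0,1]$ satisfy $\sum_j\eta_jC_j\le S/8$. Then there are numbers $R'_j\in[0,R_j]$ with $\sum_jR'_j\ge S/2$, and a point $P\in\cP$, such that
\begin{equation}\label{eq:code}
\eta_jR'_j\le c\ln^3(q/\epsilon)\,P_j+\epsilon C_j,\qquad j\in[K].
\end{equation}
\end{proposition}

\begin{IEEEproof}
Take codes of lengths $n\to\infty$ whose rates tend to $R$ and whose average error probability $P_{\rm e}$ tends to zero. Call a message tuple \emph{good} if its conditional error probability is at most $2P_{\rm e}$. At least half of the tuples are good.

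{\bf Reweighting the Messages.} Let $\Omega=(M_1,\dots,M_K)$ have a distribution $\mu$ on the good tuples, and send its codeword. Independently for each $j$, let $T_j=(M_j,Y_j^{1:n})$ with probability $\eta_j$, and let $T_j$ be an erasure symbol otherwise. Put $T=(T_1,\dots,T_K)$. The $T_j$ are conditionally independent given $\Omega$, and $R_j\le C_j$. Hence, for every $\mu$,
\[
I(\Omega;T)\le\sum_j\eta_j\,I(\Omega;M_j,Y_j^{1:n})\le n\sum_j\eta_j(R_j+C_j)+o(n)\le nS/4+o(n).
\]
Choose $\mu$ to maximize the continuous function
\[
\Phi(\mu)=H(\Omega)-2I(\Omega;T).
\]
Comparison with the uniform distribution on the good tuples shows that the maximizer satisfies
\begin{equation}\label{eq:ent}
\sum_jH(M_j)\ge H(\Omega)\ge\Phi(\mu)\ge nS/2-o(n).
\end{equation}

Let $g$ have mean zero under $\mu$. For small $|s|$, $\mu_s=(1+sg)\mu$ is a distribution on the good tuples. The entropy $H(T|\Omega)$ is affine in $s$. At $s=0$, the second derivatives of $H(\Omega)$ and $H(T)$ are $-\Var(g(\Omega))$ and $-\Var(\E[g(\Omega)|T])$. The second derivative of $\Phi(\mu_s)$ at a maximum is nonpositive, so
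\begin{equation}\label{eq:gapT}
\Var\bigl(\E[g(\Omega)\mid T]\bigr)\le\tfrac12\Var\bigl(g(\Omega)\bigr).
\end{equation}

{\bf Design of the Scheme.} Fix a position $i\in[n]$, and let $f(\Omega)$ be the $i$-th symbol of the codeword. Let $Z_j^{(i)}=(M_j,Y_j^{1:i-1})$ if $T_j$ is not erased, and let it be an erasure symbol otherwise. This is a function of $T_j$, so \eqref{eq:gapT} implies \eqref{eq:gap}. Since the channel is memoryless, the variables $Z_j^{(i)}$ and $Y_j^i$, $j\in[K]$, are conditionally independent given $\Omega$. Proposition~\ref{prop:gibbs} gives a point $P^{(i)}\in\cP$. Let $P\in\cP$ be the average of these $n$ points.

{\bf Performance.} Under $\mu$, the error probability is at most $2P_{\rm e}$. The chain rule and Fano's inequality give
\[
\sum_{i=1}^nI(Z_j^{(i)};Y_j^i)=\eta_j\sum_{i=1}^nI(M_j,Y_j^{1:i-1};Y_j^i)\ge\eta_j\,I(M_j;Y_j^{1:n})\ge\eta_jH(M_j)-o(n).
\]
Therefore $\eta_jH(M_j)/n\le c\ln^3(q/\epsilon)P_j+\epsilon C_j+o(1)$. Pass to a subsequence along which $P$ converges and each $H(M_j)/n$ converges, to a limit $R'_j\le R_j$. The claim follows from \eqref{eq:ent} and the compactness of $\cP$.
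\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:sqrt}]
(i) For $A\subseteq[K]$, write $R(A)=\sum_{j\in A}R_j$. Setting the rates outside $A$ to zero gives another point of $\cC$. Apply Proposition~\ref{prop:code} to this point, with $\epsilon=1/K$, $\eta_j=R_j/(8C_j)$ for $j\in A$, and $\eta_j=0$ otherwise. Let $A'=\{j\in A:R'_j\ge R_j/4\}$. Then $R(A)/2\le R(A')+R(A)/4$, so $R(A')\ge R(A)/4$. For $j\in A'$, we have $R_j^2/C_j\le32\eta_jR'_j$. By \eqref{eq:code} and \eqref{eq:single},
\begin{equation}\label{eq:round}
\sum_{j\in A'}\frac{R_j^2}{C_j}\,e_j\in cL^3\,\cP .
\end{equation}

Start with $A=[K]$, replace $A$ by $A\setminus A'$, and repeat. Initially $R(A)\le K\max_jC_j$, and each round multiplies $R(A)$ by at most $3/4$. After at most $cL$ rounds, $R(A)\le\min_jC_j/K$. The remaining users have $R_j^2/C_j\le R_j\le C_j/K$, and they are covered by \eqref{eq:single}. Adding the vectors \eqref{eq:round} from all rounds proves (i).

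(ii) For every $a>0$, we have $R_j\le aR_j^2/C_j+C_j/a$. By (i) and \eqref{eq:single}, $R\in c(aL^4+KL/a)\,\cP$. Take $a=\sqrt K\,L^{-3/2}$.

(iii) Apply Proposition~\ref{prop:code} to a point of maximal sum rate, with $\eta_j=\alpha/8$ and $\epsilon=\alpha^2/32$. Summing \eqref{eq:code} over $j$ gives
\[
\alpha^2KC/16\le c\ln^3(q/\alpha)\sum_jP_j+\alpha^2KC/32,
\]
which is the claim.
\end{IEEEproof}

\section{Polar Codes for Small Output Alphabets}\label{sec:small}

When $q$ is small, the power of $K$ can be removed altogether.

\begin{theorem}[Small Output Alphabets]\label{th:small}
Consider a $K$-user DM-BC with at most $q$ output symbols per user, and let $\ell=\ln(Kq)$. For every $R\in\cC$ and every nonempty $A\subseteq[K]$,
\begin{equation}\label{eq:small}
\sum_{j\in A}R_j\le c\,q\,\ell^5\max_{P\in\cP}\sum_{j\in A}P_j .
\end{equation}
Moreover, $\cC\subseteq c\,qL^6\,\cP$.
\end{theorem}

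A set $F\subseteq\mathbb R^N$ is said to \emph{$\gamma$-shatter} a set $D$ of coordinates if there are thresholds $s_a$, $a\in D$, with the following property: for every $b\in\{0,1\}^D$, some $r\in F$ has $(-1)^{b_a}(r_a-s_a)\ge\gamma$ for all $a\in D$. We use the following consequence of \cite[Lemma~3.5]{ABCH97}; see also \cite[Theorem~12.8]{AB99}.

\begin{lemma}[Covering by Shattering \cite{ABCH97}]\label{lem:abch}
Let $F\subseteq[0,1]^N$ and $0<\delta\le1$. Suppose that $F$ does not $(\delta/8)$-shatter any set of more than $d$ coordinates. Then $F$ can be partitioned into at most $\exp(c\,d\ln^2(2N/\delta))$ sets of diameter at most $\delta$ in the maximum norm.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{th:small}]
{\bf Problem Statement.} Let $\sigma$ be the maximum in \eqref{eq:small}, and let $C=\max_{j\in A}C_j$. By \eqref{eq:single}, $C\le c\ell\sigma$. We construct a channel from $X$ to an auxiliary output $J$ that has capacity at most $cq\ell^5\sigma$ and satisfies
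\begin{equation}\label{eq:lessnoisy}
I(U;Y_j)\le I(U;J)+C/K
\end{equation}
for every $j\in A$ and every Markov chain $U-X-(Y_j,J)$.

Let $\ell_1\le c\ell$ be the coefficient of $\E\,h^2$ in Lemma~\ref{lem:hel}(b) for $\epsilon=1/(2K)$. Fix an integer $1\le m\le c\ell$ with $72\ell_1q\,4^{-m}\le1/(2K)$, and put $\delta_k=2^{1-k}\sqrt C$ for $0\le k\le m$.

{\bf Quantization of the Input.} Represent an input $x$ by the vector with coordinates $r_a(x)=\sqrt{W_j(y|x)}$, where $a=(j,y)$ and $j\in A$. There are at most $Kq$ coordinates. By Lemma~\ref{lem:hel}(a), each of them ranges over an interval of length at most $\delta_0$.

Suppose that these vectors $\gamma$-shatter a set $D$. Let $\phi(b_1,\dots,b_K)$ be an input with $(-1)^{b_j}(r_a-s_a)\ge\gamma$ for all $a=(j,y)\in D$. Under this mapper, for $a=(j,y)\in D$,
\[
\sqrt{\PP(Y_j=y\mid B_j=0)}\ge s_a+\gamma,\qquad\sqrt{\PP(Y_j=y\mid B_j=1)}\le s_a-\gamma .
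\]
By Lemma~\ref{lem:hel}(a), $\sigma\ge\sum_{j\in A}I(B_j;Y_j)\ge|D|\gamma^2$.

Shift the coordinates, divide them by $\delta_0$, and apply Lemma~\ref{lem:abch}. For each $1\le k\le m$, we obtain a partition of $\cX$ into at most $\exp(c\sigma\ell^2/\delta_k^2)$ cells, on each of which every $r_a$ varies by at most $\delta_k$. Let $X_k$ list the cells containing $X$ in the partitions $1,\dots,k$, and let $X_0$ be constant. Summing a geometric series, we see that the number $N_k$ of values of $X_k$ satisfies
\begin{equation}\label{eq:cells}
\ln N_k\le c\,\sigma\ell^2/\delta_k^2 .
\end{equation}

{\bf Design of the Auxiliary Receiver.} Put $p_k=32\ell_1qm\,\delta_k^2$. Let $\kappa\in\{0,\dots,m\}$ be the least index with $\sum_{k=\kappa+1}^mp_k\le1$. The auxiliary channel selects the level $k>\kappa$ with probability $p_k$, and the level $k=\kappa$ with the remaining probability. It outputs $J=(k,X_k)$.

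By \eqref{eq:cells}, $p_k\ln N_k\le cq\ell^4\sigma$ for every $k$. If $\kappa\ge1$, then minimality gives $\frac43p_\kappa\ge\sum_{k=\kappa}^mp_k>1$, so $\ln N_\kappa\le cq\ell^4\sigma$ as well. If $\kappa=0$, then $N_\kappa=1$. Hence the capacity of the auxiliary channel is at most
\[
\ln N_\kappa+\sum_{k>\kappa}p_k\ln N_k\le c\,q\ell^5\sigma .
\]

{\bf Comparison with the True Receivers.} Let $\nu,\nu'$ be input distributions under which $X_\kappa$ equals the same constant. Let $h_k$ be the Hellinger distance between the two laws of $X_k$. Fix a coordinate $a=(j,y)$ and write $r=r_a$. Put $v=(\E_\nu r^2)^{1/2}$ and $v'=(\E_{\nu'}r^2)^{1/2}$, which are the square roots of the two probabilities of the output $y$.

Let $r_{(k)}(x)$ be the minimum of $r$ over the inputs with the same value of $X_k$ as $x$. Then
\[
r^2=r_{(\kappa)}^2+\sum_{k=\kappa+1}^mg_k+g,\qquad g_k=r_{(k)}^2-r_{(k-1)}^2,\qquad g=r^2-r_{(m)}^2 .
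\]
The first term has the same mean under $\nu$ and $\nu'$. The term $g_k$ is a function of $X_k$ with $0\le g_k\le4\delta_kr$, and $0\le g\le2\delta_mr$. By the Cauchy--Schwarz and Minkowski inequalities,
\[
|\E_\nu g_k-\E_{\nu'}g_k|\le h_k\Bigl(\sqrt{\E_\nu g_k^2}+\sqrt{\E_{\nu'}g_k^2}\Bigr)\le4\delta_kh_k(v+v').
\]
In the same way, $|\E_\nu g-\E_{\nu'}g|\le3\delta_m(v+v')$, since $h\le\sqrt2$. The sum of these bounds controls $|v^2-v'^2|$, so
\[
|v-v'|\le4\sum_{k>\kappa}\delta_kh_k+3\delta_m .
\]
Squaring and summing over $y$ shows that the output distributions satisfy
\begin{equation}\label{eq:multi}
h^2(\nu W_j,\nu'W_j)\le32qm\sum_{k>\kappa}\delta_k^2h_k^2+18q\delta_m^2 .
\end{equation}

Now take $\nu=P_{X|U,X_\kappa}$ and $\nu'=P_{X|X_\kappa}$. Lemma~\ref{lem:hel}(a) gives $\E\,h_k^2\le I(U;X_k\mid X_\kappa)$. Apply Lemma~\ref{lem:hel}(b) conditionally on $X_\kappa$, and use \eqref{eq:multi} and the choice of $m$. We obtain
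\[
I(U;Y_j)\le I(U;X_\kappa)+I(U;Y_j\mid X_\kappa)\le I(U;X_\kappa)+\sum_{k>\kappa}p_k\,I(U;X_k\mid X_\kappa)+\frac CK .
\]
The right side equals $I(U;J)+C/K$, which proves \eqref{eq:lessnoisy}.

{\bf Converse.} Take any code with independent uniform messages, and also pass its codeword through the auxiliary channel, with independent noise. By \eqref{eq:lessnoisy}, applied conditionally,
\[
I(M_j;Y_j^{1:n})-I(M_j;J^{1:n})=\sum_{i=1}^n\bigl[I(M_j;Y_j^i\mid G_i)-I(M_j;J^i\mid G_i)\bigr]\le\frac{nC}K,
\]
where $G_i=(Y_j^{1:i-1},J^{i+1:n})$. Since the messages are independent,
\[
\sum_{j\in A}I(M_j;J^{1:n})\le I(X^{1:n};J^{1:n})\le cnq\ell^5\sigma .
\]
Fano's inequality and $C\le c\ell\sigma$ now give \eqref{eq:small}.

It remains to pass to the whole region. Take nonnegative weights $w_j$ with $\max_jw_jC_j=1$, and let $s=\max_{P\in\cP}\sum_jw_jP_j$. By \eqref{eq:single}, $1\le cLs$. The users with $w_jC_j<1/K$ contribute at most $1$ to $\sum_jw_jR_j$. The weights of the other users are within a factor $K\rho$ of each other. These users therefore split into at most $cL$ classes, in each of which the weights are within a factor $2$. By \eqref{eq:small}, each class contributes at most $cq\ell^5s$. Thus $\sum_jw_jR_j\le cqL^6s$. Since $\cP$ is compact, convex, and closed under decreasing coordinates, it follows that $R\in cqL^6\,\cP$.
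\end{IEEEproof}

\section{A Matching Limit for Marton's Region}\label{sec:lower}

\begin{theorem}[Optimality of the Square Root]\label{th:lower}
For all $K\ge2$ and $k\ge1$, there is a $K$-user DM-BC with $q=4K+1$ and $\rho\le30\sqrt K$ whose sum capacity is at least
\[
\frac{\sqrt K}{44\,(6\ln K+9)}
\]
times the largest sum rate in the $k$-letter Marton region.
\end{theorem}

The channel hides the bit of each user behind a mask that depends on the whole input. Two looks at the same mask position, with and without the bit, reveal the bit. By the birthday effect, this takes about $\sqrt K$ looks. Single looks turn out to be of little use.

\begin{IEEEproof}
{\bf Design of the Channel.} The input is $x=(x_1,\dots,x_K)\in\{\pm1\}^K$. We fix masks $N_{j,a}(x)\in\{\pm1\}$, for $j,a\in[K]$, as specified below. Define $w_j(x)\in\{\pm1\}^{[K]\times\{0,1\}}$ by
\[
w_j(x)_{a,0}=N_{j,a}(x),\qquad w_j(x)_{a,1}=x_jN_{j,a}(x).
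\]
Let $\hat Y_j=(a,e,w_j(x)_{a,e})$, where $(a,e)$ is uniform on $[K]\times\{0,1\}$. The output $Y_j$ equals $\hat Y_j$ with probability $\theta=1/(Kk)$, and it is erased otherwise.

For $\xi=(\xi_1,\dots,\xi_K)$ with $\xi_j\in[-1,1]^{2K}$, define
\[
s(\xi,x)=\frac1{2K}\sum_{j=1}^K\bigl(2\langle\xi_j,w_j(x)\rangle-\|\xi_j\|^2\bigr),
\]
and note that $s(\xi,x)\le K$. We choose the masks so that
\begin{equation}\label{eq:list}
\bigl|\{x:s(\xi,x)\ge5\}\bigr|<K^3\quad\text{for every }\xi .
\end{equation}
To see that this is possible, draw all masks independently and uniformly. Since $\cosh u\le e^{u^2/2}$,
\[
\E\,e^{Ks(\xi,x)/2}\le\exp\Bigl(\frac18\sum_{j,a}(\xi_{j,a,0}+x_j\xi_{j,a,1})^2-\frac14\sum_j\|\xi_j\|^2\Bigr)\le1 .
\]
Hence $\PP(s(\xi,x)\ge4)\le e^{-2K}$, and these events are independent for different $x$. Consider the grid of vectors $\xi$ whose entries are multiples of $1/(2K)$. The probability that some grid point has $K^3$ inputs with $s\ge4$ is at most
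\[
(4K+1)^{2K^2}\bigl(2^Ke^{-2K}\bigr)^{K^3}<1 .
\]
Rounding $\xi$ to the grid changes $s$ by at most $1$. Hence some choice of masks satisfies \eqref{eq:list}.

{\bf Encoding and Decoding.} Let $n_0=\lceil\sqrt K\rceil+1\le3\sqrt K$. Take $x_j$ to be a coded bit of user $j$, and repeat the input $x$ for $n_0/\theta$ channel uses. A binomial variable with an integer mean has that mean as a median. So, with probability at least $1/2$, user $j$ gets at least $n_0$ unerased outputs.

Call a pair among the first $n_0$ of them a \emph{hit} if the two outputs have the same $a$ and different $e$. The product of the two signs in a hit is $x_j$. There are at least $K/2$ pairs, each is a hit with probability $1/(2K)$, and these events are pairwise independent. The expected number $\lambda$ of hits is thus at least $1/4$. By the second moment inequality, a hit occurs with probability at least $\lambda/(1+\lambda)\ge1/5$.

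Therefore each user receives its bit through an erasure channel that succeeds with probability at least $1/10$, whatever the input is. All users can simultaneously achieve the rate $\theta\ln2/(30\sqrt K)$, and the sum capacity is at least $\theta\sqrt K/44$. Since $C_j\le\theta\ln2$, we also get $\rho\le30\sqrt K$.

{\bf Performance of Marton's Scheme.} We first show that every Markov chain $(V_1,\dots,V_K)-X-(\hat Y_1,\dots,\hat Y_K)$ satisfies
\begin{equation}\label{eq:one}
\sum_jI(V_j;\hat Y_j\mid V_{<j})\le6\ln K+8 .
\end{equation}
Let $\tau$ be the least $j\in\{0,\dots,K\}$ such that the posterior probability of the actual input, $P_{X|V_{\le j}}(X\mid V_{\le j})$, is at least $K^{-5}$. Set $\tau=K+1$ if there is no such $j$. Then
\[
I(V_j;\hat Y_j\mid V_{<j})\le I(V_j;\tau\mid V_{<j})+I(V_j;\hat Y_j\mid V_{<j},\tau).
\]
The first terms on the right add up to at most $H(\tau)\le\ln(K+2)$. As $\tau$ is a function of $(X,V_1,\dots,V_K)$, conditioning on it preserves the Markov chain and the channel. We condition on $\tau=t$ and split the second terms into three groups.
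\begin{itemize}
\item The terms with $j>t$ are at most $I(V_j;X\mid V_{<j},\tau=t)$. They add up to at most $H(X\mid V_{\le t},\tau=t)\le5\ln K$, because at most $K^5$ inputs have posterior probability at least $K^{-5}$.
\item The term with $j=t$, if present, is at most $\ln2$.
\item For $j<t$, let $\xi_j=\E[w_j(X)\mid V_{\le j},\tau=t]$, and let $\xi_j=0$ for $j\ge t$. A sign with mean $u$ has entropy at least $\ln2-u^2$. Hence the $j$-th term is at most $\E[\|\xi_j\|^2\mid\tau=t]/(2K)$. These bounds add up to $\E[s(\xi,X)\mid\tau=t]$.
\end{itemize}
The last group is empty unless $2\le t\le K+1$. For each such $t$, the vector $\xi$ is a function of $V_{<t}$, and $\tau=t$ implies $P_{X|V_{<t}}(X\mid V_{<t})<K^{-5}$. By \eqref{eq:list},
\[
\PP\bigl(\tau=t,\ s(\xi,X)\ge5\bigr)\le K^3K^{-5}=K^{-2}.
\]
Since $s\le K$, the last group contributes at most $5+K\cdot K\cdot K^{-2}=6$ on average over $t$. Adding all contributions proves \eqref{eq:one}.

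Now consider $k$ uses of the channel, and condition on the number $\zeta$ and the positions of the unerased outputs of user $j$. Each position is the only unerased one with probability at most $\theta$. Each unerased output carries at most $\ln2$ nats, and $\E[\zeta\,\mathbf 1\{\zeta\ge2\}]\le\E[\zeta(\zeta-1)]\le k^2\theta^2$. Therefore
\[
I(V_j;Y_j^{1:k}\mid V_{<j})\le\theta\sum_{i=1}^kI(V_j;\hat Y_j^i\mid V_{<j})+k^2\theta^2 .
\]
Sum over $j$, and apply \eqref{eq:one} at each position. By Proposition~\ref{prop:marton} and $Kk\theta=1$, the sum rate in the $k$-letter Marton region is at most $\theta(6\ln K+9)$.
\end{IEEEproof}

\emph{Remark:} For these channels, $L\le c\ln K$, and the achieved rates satisfy $R_j\ge C_j/(30\sqrt K)$. Hence $R_j^2/C_j$ in Theorem~\ref{th:sqrt}(i) cannot be replaced by $R_j(R_j/C_j)^\gamma$ for any $\gamma<1$, whatever power of $L$ is allowed. Similarly, the factor $q$ in Theorem~\ref{th:small} cannot be replaced by a power of $q$ below $\sqrt q$.

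\section{Conclusions}\label{sec:concl}

Separate polar codes and a memoryless mapper achieve the capacity region of every $K$-user DM-BC within a factor $\min\{\sqrt K,q\}$, up to logarithms of $K$, $q$, and $\rho$. For bounded output alphabets, this determines the capacity region within a polylogarithmic factor. When $q$ and $\rho$ may grow polynomially with $K$, the worst-case loss is $K^{1/2+o(1)}$. This value is the same for the independent-bit region, for Marton's region, and for each of its finite-letter extensions.

Two questions are left open. First, the optimal dependence on the output alphabet lies between $\sqrt q$ and $q$, and we have not determined it. Second, the code that beats Marton's region in Section~\ref{sec:lower} uses only repetition. We do not know whether some computable region, perhaps one that includes repetition, has a worst-case loss of $K^{1/2-\epsilon}$ for a fixed $\epsilon>0$.

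\end{document}
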